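# Wolff potential estimates for nonlocal equations from one test function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Kuusi, Mingione and Sire on fractional $p$-Laplace type equations with measurable coefficients and signed measure data: a point of finite Wolff potential is a Lebesgue point, and the potential bounds the solution there. We test the equation with one function and then iterate one linear inequality. No comparison problem, Sobolev inequality, Harnack inequality or regularity theorem for the homogeneous equation is used. The method also gives their excess estimate, continuity criterion and lower bound.

## 1. The theorem and its history

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be bounded and open, and let $0<s<1<p$ and $\Lambda\ge1$. Let $\Phi$ be continuous and $K$ measurable, with
$$
\Lambda^{-1}|t|^p\le \Phi(t)t\le\Lambda|t|^p,\qquad \Lambda^{-1}\le K(x,y)|x-y|^{n+sp}\le\Lambda. \tag{1}
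$$
Put
$$
\mathcal E(u,\varphi)=\iint_{\mathbb R^n\times\mathbb R^n}\Phi(u(x)-u(y))\,(\varphi(x)-\varphi(y))\,K(x,y)\,dx\,dy .
$$
We consider the equation $\mathcal E(u,\cdot)=\mu$ in $\Omega$, where $\mu$ is a finite signed measure.

Balls $B_r$ are centred at a point $x_0$, and $(f)_B$ is the average of $f$ over $B$. Write $f_\pm=\max\{\pm f,0\}$, $q_*=\max\{1,p-1\}$, and
$$
\operatorname{Tail}(f;r)=\Big(r^{sp}\int_{\mathbb R^n\setminus B_r}\frac{|f(y)|^{p-1}}{|y-x_0|^{n+sp}}\,dy\Big)^{\frac1{p-1}},
$$
$$
m(r)=\Big(\frac{|\mu|(\overline B_r)}{r^{n-sp}}\Big)^{\frac1{p-1}},\qquad W(R)=\int_0^R m(r)\,\frac{dr}r .
$$
Thus $W(R)$ is the Wolff potential $\mathbf W^\mu_{s,p}(x_0,R)$; open and closed balls give the same integral.

Let $g\in W^{s,p}_{\rm loc}(\mathbb R^n)$ have finite tails. A *SOLA* with exterior datum $g$ [10, Definition 2] is a distributional solution $u$, equal to $g$ outside $\Omega$, obtained by approximation. We use only the following part of the definition. There are $u_j\in W^{s,p}(\mathbb R^n)$ and $\mu_j,g_j\in C_0^\infty(\mathbb R^n)$ such that:

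- $\mathcal E(u_j,\varphi)=\int\varphi\mu_j$ for all $\varphi\in C_0^\infty(\Omega)$, and $u_j=g_j$ outside $\Omega$;
- $u_j\to u$ a.e. and in $L^{q_*}_{\rm loc}(\mathbb R^n)$, and the tails of $g_j-g$ tend to $0$;
- $\mu_j\to\mu$ weakly in $\Omega$, and $\limsup_j|\mu_j|(B)\le|\mu|(\overline B)$ for every ball $B$.

**Theorem 1** (Kuusi–Mingione–Sire [10, Theorems 1.2 and 1.4]). *Let $p>2-s/n$ and let $u$ be a SOLA. Suppose that $B_R\subset\Omega$ and $W(R)<\infty$. Then $u(x_0):=\lim_{r\to0}(u)_{B_r}$ exists, and*
$$
|u(x_0)|\le C\Big(W(R)+(|u|^{q_*})_{B_R}^{1/q_*}+\operatorname{Tail}(u;R)\Big). \tag{2}
$$
*Moreover, the excess $E(r)=(|u-(u)_{B_r}|^{q_*})_{B_r}^{1/q_*}+\operatorname{Tail}(u-(u)_{B_r};r)$ satisfies*
$$
|u(x_0)-(u)_{B_R}|+\int_0^R E(r)\,\frac{dr}r\le C\big(W(R)+E(R)\big). \tag{3}
$$
*Here $C=C(n,s,p,\Lambda)$.*

### Previous proofs

The local prototype is due to Kilpeläinen and Malý [7]. We know of two approaches in the nonlocal case.

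*Comparison.* The proof in [10] starts from the Caccioppoli, boundedness and Hölder theorems of Di Castro, Kuusi and Palatucci [4], and builds a Campanato theory for the homogeneous equation on them. It then compares $u$ with homogeneous solutions in fractional Sobolev norms, with a separate and longer argument for $p<2$. Nguyen, Ok and Song [11] extended this scheme to all $1<p<n/s$, for zero exterior data and with $p-1$ in place of $q_*$. They use Sobolev inequalities with exponents below one.

*Superharmonic functions.* Kim, Lee and Lee [8, 9] adapted the method of [7]. In [9] they obtain upper and lower bounds for all $p>1$, and also for Orlicz growth. This approach treats nonnegative measures. It uses the fractional Sobolev inequality, together with boundedness and weak Harnack estimates proved by Moser iteration.

### What is new

The contribution of this paper is the proof, which is complete in Sections 2–4. It treats signed measures and all exponents at once. Beyond calculus, it uses only mollification, Fatou's lemma, and the inequalities of Hölder, Young and Chebyshev. It rests on two devices.

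1. **A test function of the form $(\eta-w^{-\varepsilon})_+^p$.** We sort the pairs $(x,y)$ by the sign of their contribution to the equation. This gives higher integrability and a level-set estimate at the same time.
2. **Approximation of $u$ by an interval instead of a constant.** At each scale we either widen or shorten the interval. Its length plus a fixed multiple of the approximation error contracts, up to a term $Cm(r)$.

Several underlying ideas are known. Raising a level along shrinking balls comes from [7], and lowering it is De Giorgi's reduction of oscillation. Bounded test functions for measure data go back to Boccardo and Gallouët [1]. The favourable interaction between high and low level sets was exploited by Caffarelli, Chan and Vasseur [2], who also use truncation levels depending on $x$, and by Cozzi [3]. Step 2 of Lemma 3 is a local form of the observation of Savin and Valdinoci that $\int_{\mathbb R^n\setminus A}|x-y|^{-n-sp}dy\ge c|A|^{-sp/n}$; see [5, Lemma 6.1]. For the model operator with bounded data, a barrier proof of Hölder continuity without the Sobolev inequality appears in [6]. None of these results is invoked below.

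Section 5, which is not needed for Theorem 1, derives the continuity criterion and the lower bound of [10]. The existence of SOLA is a separate theorem, which we neither use nor reprove.

## 2. A reformulation

Fix an exponent $\gamma$ with
$$
p-1\le\gamma<p-1+\gamma\,\frac{sp}{n},\qquad \gamma\le q_*. \tag{4}
$$
The choice $\gamma=p-1$ is always allowed. The choice $\gamma=q_*$ is allowed if $p>2-s/n$, because then $1<p-1+sp/n$. The positive constants $C,c$, and all other constants chosen below, depend only on $n,s,p,\Lambda,\gamma$.

Define
$$
\|f\|_r=(|f|^\gamma)_{B_r}^{1/\gamma}+\operatorname{Tail}(f;r),\qquad d\nu_r=\frac{r^{sp}\,dy}{(r+|y-x_0|)^{n+sp}} .
$$
The total mass of $\nu_r$ is finite and independent of $r$. The quantity $\|f\|_r$ is homogeneous and monotone in $|f|$, and
$$
\|f_1+f_2\|_r\le C(\|f_1\|_r+\|f_2\|_r),\qquad \|1\|_r\le C,\qquad \int|f|^{p-1}d\nu_r\le C\|f\|_r^{p-1}.
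$$
For $0<\sigma\le1$, splitting the tail at radius $r$ gives
$$
\operatorname{Tail}(f;\sigma r)^{p-1}\le\sigma^{sp}\operatorname{Tail}(f;r)^{p-1}+C\sigma^{-n}(|f|^{p-1})_{B_r}.
$$
We use this at the radii $r$ and $r/2$, together with $\gamma\ge p-1$, to get
$$
\|f\|_{\sigma r}\le C\sigma^{-\frac n{p-1}}\|f\|_r\qquad(\sigma\le1), \tag{5}
$$
$$
\|f\|_{\sigma r}\le C\sigma^{\frac{sp}{p-1}}\|f\|_r+C\sigma^{-\frac n{p-1}}(|f|^\gamma)_{B_{r/2}}^{1/\gamma}\qquad(\sigma\le\tfrac12). \tag{6}
$$

From now on $p>1$ is arbitrary, and $u$ equals $g$ outside $\Omega$ and has the three approximation properties listed above. Since $\Omega$ is bounded, these imply $\|u\|_r<\infty$ and $\|u_j-u\|_r\to0$ for every ball.

**Theorem 2.** *If $B_R\subset\Omega$ and $W(R)<\infty$, there is $\ell\in\mathbb R$ such that $\|u-\ell\|_r\to0$ as $r\to0$. For every $k\in\mathbb R$,*
$$
|\ell-k|+\int_0^R\inf_{a\in\mathbb R}\|u-a\|_r\,\frac{dr}r\le C\big(\|u-k\|_R+W(R)\big). \tag{7}
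$$

*Theorem 2 implies Theorem 1.* Take $\gamma=q_*\ge1$. Then $(|u-\ell|)_{B_r}\to0$, so $x_0$ is a Lebesgue point and $u(x_0)=\ell$. The choice $k=0$ gives (2). For every $a$ we have $|(u)_{B_r}-a|\le\|u-a\|_r$, and hence $E(r)\le C\|u-a\|_r$. So the choice $k=(u)_{B_R}$ gives (3). ∎

## 3. The test function

Write $\Theta_r(A)=|A\cap B_{r/2}|/|B_{r/2}|$.

**Lemma 3.** *There is $q>\gamma$ with the following property. Let $\overline B_r\subset\Omega$, let $v=\pm(u-k)$ with $k\in\mathbb R$, and let $d>0$ satisfy*
$$
\|v_+\|_r+m(r)\le d. \tag{8}
$$
*Then*
$$
\text{(a)}\quad (v_+^q)_{B_{r/2}}\le Cd^q,\qquad\qquad \text{(b)}\quad \Theta_r(v>-d)\int v_-^{p-1}\,d\nu_r\le Cd^{p-1}.
$$

*Proof.* **Normalization.** For large $j$, the function $v_j=\pm(u_j-k)$ satisfies $\|(v_j)_+\|_r\le Cd$, and $r^{sp-n}|\mu_j|(B_r)\le2d^{p-1}$. By Fatou's lemma it suffices to prove (a) and (b) for these $v_j$.

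Rename $v_j(x_0+rx)/d$ as $v(x)$. Replace $\Phi(t)$ by $\pm d^{1-p}\Phi(\pm dt)$ and $K(x,y)$ by $r^{n+sp}K(x_0+rx,x_0+ry)$; this preserves (1). Put $f(x)=\pm d^{1-p}r^{sp}\mu_j(x_0+rx)$. We are reduced to the case $x_0=0$, $r=d=1$, with
$$
\mathcal E(v,\varphi)=\int f\varphi,\qquad \|v_+\|_1\le C,\qquad \int_{B_1}f_+\le2 .
$$
Up to an additive constant, $v\in W^{s,p}(\mathbb R^n)$. By mollification, the equation holds for every $\varphi\in W^{s,p}(\mathbb R^n)$ that vanishes outside $B_1$.

**Testing.** By (4) we can fix $\varepsilon>0$ so small that
$$
q:=p-1+\gamma\frac{sp}n-\varepsilon p>(1+\varepsilon)\gamma\qquad\text{and}\qquad\varepsilon<\frac\gamma n .
$$
Let $\eta(x)=\min\{1,(2-2|x|)_+\}$ and set
$$
w=\max\{v+3,1\},\qquad z=(\eta-w^{-\varepsilon})_+,\qquad \varphi=z^p,\qquad S=\{z>w^{-\varepsilon}\}\subset B_1 .
$$
Then $\|w\|_1\le C$ and $0\le\varphi\le1$. The function $\varphi$ is admissible, because it is a Lipschitz function of $(\eta,v)$ and vanishes outside $B_1$.

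Call a pair $(x,y)$ *good* if $(v(x)-v(y))(\varphi(x)-\varphi(y))>0$, and *bad* if this product is negative. Let $P$ and $Q$ be the integrals of
$$
F(x,y)=\frac{|v(x)-v(y)|^{p-1}\,|\varphi(x)-\varphi(y)|}{|x-y|^{n+sp}}
$$
over the good and the bad pairs respectively. Both are finite by Hölder's inequality. The equation and (1) give
$$
\Lambda^{-2}P-\Lambda^2Q\le\int f\varphi\le2. \tag{9}
$$

**Step 1: bad pairs.** By symmetry, consider a bad pair with $v(x)>v(y)$ and $z(x)<z(y)$. Put $h=|x-y|$. Since $z(y)>0$, we have $y\in B_1$ and $w(y)>1$. Hence $v(x)-v(y)=w(x)-w(y)\le w(x)$. Also
$$
\big(z(y)-z(x)\big)+\big(w(y)^{-\varepsilon}-w(x)^{-\varepsilon}\big)\le\eta(y)-\eta(x)\le2h .
$$
Both brackets are positive, and the second is at least $\varepsilon w(x)^{-1-\varepsilon}(v(x)-v(y))$. Therefore
$$
|z(x)-z(y)|\le2h,\qquad |v(x)-v(y)|\le Cw(x)\min\{1,\,h\,w(x)^\varepsilon\}. \tag{10}
$$
The first inequality gives $|\varphi(x)-\varphi(y)|\le C(z(x)^{p-1}h+h^p)$. For $h\ge1$ we use $|\varphi(x)-\varphi(y)|\le1$ instead. With the second inequality of (10), we get
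$$
F(x,y)\le Cw(x)^{p-1}\Big[1+\big(z(x)w(x)^\varepsilon\big)^{p-1}\Big]\frac{\min\{h,1\}^p}{h^{n+sp}} .
$$
The square bracket is at most $2$ for $x\notin S$, and at most $2w(x)^{\varepsilon(p-1)}$ for $x\in S$. The last factor is integrable in $y$ over $\mathbb R^n$, since $0<s<1$. As one point of the pair lies in $B_1$, its integral over the relevant $y$ is at most $C(1+|x|)^{-n-sp}$. Using $\int w^{p-1}d\nu_1\le C$, we obtain
$$
Q\le C+C\int_S w^{(1+\varepsilon)(p-1)}. \tag{11}
$$

**Step 2: good pairs.** Let $x\in S$ with $t:=w(x)\ge T$, and put $\rho=At^{-\gamma/n}$. The constants $A$ and then $T\ge2$ will be chosen large; in particular $\rho\le1$.

The set $B_\rho(x)\cap B_1$ has measure at least $c\rho^n$, while Chebyshev's inequality gives $|B_1\cap\{w>t/2\}|\le Ct^{-\gamma}$. So for $A$ large the set
$$
Y=\{y\in B_\rho(x)\cap B_1:\ w(y)\le t/2\}
$$
has measure at least $c\rho^n$. For $y\in Y$ we have $v(x)-v(y)\ge t/2$ and
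$$
(\eta-w^{-\varepsilon})(x)-(\eta-w^{-\varepsilon})(y)\ge(2^\varepsilon-1)t^{-\varepsilon}-2\rho\ge ct^{-\varepsilon}.
$$
The last inequality holds for $T$ large, because $\varepsilon<\gamma/n$. Since $z(x)>t^{-\varepsilon}$, it follows that $z(x)-z(y)\ge ct^{-\varepsilon}$. So the pair is good, and $\varphi(x)-\varphi(y)\ge(z(x)-z(y))^p\ge ct^{-\varepsilon p}$. Hence
$$
\int_YF(x,y)\,dy\ge c\,t^{p-1-\varepsilon p}\rho^{-sp}\ge c\,w(x)^q .
$$
Integrating in $x$, and adding the part of $S$ where $w<T$, gives
$$
\int_Sw^q\le C+CP<\infty. \tag{12}
$$

**Step 3: conclusion.** By (9), (11) and (12),
$$
\int_Sw^q\le C+C\int_Sw^{(1+\varepsilon)(p-1)} .
$$
Since $(1+\varepsilon)(p-1)<q$, Young's inequality gives $\int_Sw^q\le C$. Then $Q\le C$ by (11), and $P\le C$ by (9). On $B_{1/2}\setminus S$ we have $1-w^{-\varepsilon}\le w^{-\varepsilon}$, so $w\le2^{1/\varepsilon}$ there. As $v_+\le w$, this proves (a).

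Now let $x\in B_{1/2}$ with $v(x)>-1$, and let $v(y)\le-2$. Then
$$
\varphi(x)\ge(1-2^{-\varepsilon})^p,\qquad\varphi(y)=0,\qquad v(x)-v(y)\ge\tfrac12v_-(y),\qquad|x-y|\le1+|y| .
$$
These pairs are good, so
$$
\Theta_1(v>-1)\int_{\{v\le-2\}}v_-^{p-1}d\nu_1\le CP\le C .
$$
The integral over $\{v>-2\}$ is at most $2^{p-1}\nu_1(\mathbb R^n)$. This proves (b). ∎

## 4. The iteration

The next lemma says that a level can always be raised so as to reduce the error above it. If $u$ lies far below the level on average, the level can even be lowered at small cost.

**Lemma 4.** *There are $M,L\ge1$ and $\sigma_1,\sigma_2\in(0,\frac12]$ such that, under the hypotheses of Lemma 3:*

(a) $\|(v-Md)_+\|_{\sigma_1r}\le d/4$.

(b) *If $\int v_-^{p-1}d\nu_r\ge(Ld)^{p-1}$, then $\|(v+d)_+\|_{\sigma_2r}\le d/(32M)$.*

*Proof.* For $t\ge-d$ we have $(v-t)_+\le(v_++d)\mathbf 1_{\{v>t\}}$. So (6), Hölder's inequality and Lemma 3(a) give
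$$
\|(v-t)_+\|_{\sigma r}\le Cd\Big(\sigma^{\frac{sp}{p-1}}+\sigma^{-\frac n{p-1}}\,\Theta_r(v>t)^{\frac1\gamma-\frac1q}\Big).
$$
For (a), take $t=Md$. Chebyshev's inequality gives $\Theta_r(v>Md)\le2^nM^{-\gamma}$. Choose $\sigma_1$ small and then $M$ large.

For (b), take $t=-d$. Lemma 3(b) gives $\Theta_r(v>-d)\le CL^{1-p}$. With $M$ now fixed, choose $\sigma_2$ small and then $L$ large. ∎

*Proof of Theorem 2.* For an interval $I=[a,b]$ and a radius $r\le R/2$, put
$$
\omega=b-a,\qquad e=\|(u-b)_+\|_r+\|(a-u)_+\|_r,\qquad G(I,r)=\omega+8Me .
$$
We claim that there are $I'=[a',b']$ and $r'\in\{\sigma_1r,\sigma_2r\}$ with
$$
G(I',r')\le\lambda\,G(I,r)+Cm(r),\qquad|a'-a|\le C\big(G(I,r)+m(r)\big), \tag{13}
$$
where $\lambda<1$ is a constant.

Let $d=e+m(r)$. If $d=\omega=0$, then $u=a$ a.e., and we keep $I$. Otherwise we distinguish two cases, using a small constant $\tau\in(0,1)$ that is fixed in the first.

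*Case 1: $d\le\tau\omega$. We shorten the interval.* One of the sets $\{u\le\frac{a+b}2\}$ and $\{u\ge\frac{a+b}2\}$ carries at least half the mass of $\nu_r$. Suppose it is the first; for the second, use $v=a-u$ and move the left endpoint instead. Then $v=u-b$ satisfies
$$
\int v_-^{p-1}d\nu_r\ge c\,\omega^{p-1}\ge(L\delta\omega)^{p-1}
$$
for a constant $\delta\in(0,1)$. If $\tau\le\delta$, Lemma 4(b) applies with $\delta\omega$ in place of $d$.

Take $I'=[a,b-\delta\omega]$ and $r'=\sigma_2r$. By (5), $\|(a-u)_+\|_{r'}\le Ce\le C\tau\omega$. Hence
$$
G(I',r')\le(1-\delta)\omega+\tfrac14\delta\omega+C\tau\omega\le(1-\tfrac\delta2)\,\omega,
$$
once $\tau$ is fixed small enough.

*Case 2: $d>\tau\omega$. We widen the interval.* Take $I'=[a-Md,\,b+Md]$ and $r'=\sigma_1r$. Lemma 4(a), applied to $u-b$ and to $a-u$, gives
$$
G(I',r')\le\omega+2Md+4Md\le(1-\tau)\omega+7Md=(1-\tau)\omega+7Me+7M\,m(r).
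$$

So the first inequality in (13) holds with $\lambda=\max\{1-\frac\delta2,\,1-\tau,\,\frac78\}$. The second is clear in both cases.

Now iterate (13), starting from $I_0=[k,k]$ and $r_0=R/2$. We obtain intervals $I_i=[a_i,b_i]$, radii $r_i\to0$ and numbers $G_i=G(I_i,r_i)$. By (5), $G_0\le C\|u-k\|_R$. The intervals $(r_i,2r_i)$ are disjoint, and $m(r_i)\le Cm(r)$ for $r\in(r_i,2r_i)$. Hence $\sum_im(r_i)\le CW(R)$. Summing (13) gives
$$
\sum_iG_i+\sum_i|a_{i+1}-a_i|\le C\big(\|u-k\|_R+W(R)\big). \tag{14}
$$
Thus $a_i$ converges to some $\ell$, and $|\ell-k|$ is bounded as in (7).

Since $|u-a_i|\le(b_i-a_i)+(u-b_i)_++(a_i-u)_+$, inequality (5) gives
$$
\|u-a_i\|_r\le CG_i\qquad\text{for }r_{i+1}\le r\le r_i . \tag{15}
$$
For these $r$ we get $\|u-\ell\|_r\le C(G_i+|a_i-\ell|)$, which tends to $0$. This property determines $\ell$, so $\ell$ does not depend on $k$.

Finally, the ratios $r_i/r_{i+1}$ are bounded, so (14) and (15) bound the integral in (7) over $(0,R/2)$. On $(R/2,R)$ we use $\|u-k\|_r\le C\|u-k\|_R$. ∎

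This completes the proof of Theorem 1.

## 5. Continuity and the lower bound

**Corollary 5** ([10, Theorem 1.5]). *Let $\Omega'\Subset\Omega$ be open, and suppose that $\sup_{x\in\Omega'}\mathbf W^\mu_{s,p}(x,r)\to0$ as $r\to0$. Then $u$ has a representative that is continuous in $\Omega'$.*

*Proof.* Theorem 2 defines a value $\ell(x)$ at every $x\in\Omega'$, and $\ell=u$ a.e. by Lebesgue's differentiation theorem. Let $B_r(x_0)\subset\Omega'$ and $|x-x_0|<r/2$. The quantity $\|\cdot\|_{r/2}$ centred at $x$ is at most $C\|\cdot\|_r$ centred at $x_0$. So (7) at $x$, with $k=\ell(x_0)$, gives
$$
|\ell(x)-\ell(x_0)|\le C\|u-\ell(x_0)\|_r+C\sup_{y\in\Omega'}\mathbf W^\mu_{s,p}(y,r).
$$
The right side tends to $0$ with $r$. ∎

**Theorem 6** ([10, Theorem 1.3]). *Suppose that $\mu\ge0$, that $\mu_j\ge0$ for all $j$, and that $u\ge0$ in $B_R\subset\Omega$. Then*
$$
W(R/8)\le C\liminf_{r\to0}\,(u)_{B_r}+C\operatorname{Tail}(u_-;R/2).
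$$

In the setting of Theorem 1, the lower limit equals $u(x_0)$ when the potential is finite. When the potential is infinite, the averages tend to infinity. These are the two assertions in [10]; the restriction $p<n/s$ made there is not needed.

*Proof.* Take $\gamma=p-1$. Then $\|f\|_r^{p-1}$ is comparable to $\int|f|^{p-1}d\nu_r$.

**A mass bound.** We first show that
$$
m(r/4)\le C\|u-k\|_r\qquad\text{for }k\in\mathbb R,\ r\le R/2. \tag{16}
$$
Take any $d>\|u-k\|_r$ and rescale $(k-u_j)/d$ as in Lemma 3. For large $j$ this gives a function $v$ with $\|v\|_1\le C$ and right-hand side $f\le0$. Since $\mu(\overline B_{r/4})\le\liminf_j\mu_j(B_{r/2})$, it suffices to prove $\int_{B_{1/2}}|f|\le C$.

Keep the notation of Lemma 3, but redefine
$$
w=1+|v|,\qquad z=(\eta-\psi(v))_+,\qquad\text{where }\ \psi(t)=\frac\varepsilon4\int_t^\infty\frac{d\xi}{(1+|\xi|)^{1+\varepsilon}}\in(0,\tfrac12).
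$$
As before, $\varphi=z^p$ and $S=\{z>w^{-\varepsilon}\}$, and (9) holds. Whenever $w(x)\ge w(y)$,
$$
|\psi(v(x))-\psi(v(y))|\ge\tfrac\varepsilon4\,w(x)^{-1-\varepsilon}|v(x)-v(y)|. \tag{17}
$$

A bad pair has a point in $B_1$. Since $\psi$ is decreasing, the computation in Step 1 gives
$$
|z(x)-z(y)|+|\psi(v(x))-\psi(v(y))|\le2h .
$$
Label the pair so that $w(x)\ge w(y)$. Then (17) and $|v(x)-v(y)|\le2w(x)$ give (10), and hence (11).

For $x$ and $y\in Y$ as in Step 2, we have $|v(x)-v(y)|\ge t/2$. By (17), the increment of $\eta-\psi(v)$ between these points has the same sign as that of $v$, and has size at least $\frac\varepsilon8t^{-\varepsilon}-2\rho\ge ct^{-\varepsilon}$. Since $z(x)>t^{-\varepsilon}$, the increment of $z$ also has this sign and size at least $ct^{-\varepsilon}$. This gives (12).

As in Step 3, inequalities (9), (11) and (12) imply $Q\le C$. Since $\varphi\ge2^{-p}$ on $B_{1/2}$, (9) yields
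$$
2^{-p}\int_{B_{1/2}}|f|\le-\int f\varphi\le\Lambda^2Q\le C .
$$
This proves (16).

**Iteration.** For $v=a-u$, the right-hand side $f$ in the proof of Lemma 3 is nonpositive. So Lemmas 3 and 4 hold for this $v$ without the term $m(r)$ in (8). Put
$$
e=\|v_+\|_r,\qquad t=L^{-1}\Big(\int v_-^{p-1}d\nu_r\Big)^{\frac1{p-1}},\qquad H(a,r)=a-8Me .
$$
By (16), $m(r/4)\le C\max\{e,t\}$. There are two cases.

- If $e\ge t$, Lemma 4(a) with $d=e$ gives $H(a-Me,\sigma_1r)\ge H(a,r)+5Me$. This is trivial if $e=0$.
- If $t>e$, Lemma 4(b) with $d=t$ gives $H(a+t,\sigma_2r)\ge H(a,r)+\frac34t$.

In either case $H$ increases by at least $c\,m(r/4)$. Starting from $a_0=0$ and $r_0=R/2$, we obtain numbers $H_i=H(a_i,r_i)$ with $H_0=-8M\operatorname{Tail}(u_-;R/2)$ and
$$
H_i-H_0\ge c\sum_{l<i}m(r_l/4)\ge c\int_{r_i/4}^{R/8}m(r)\,\frac{dr}r .
$$
By Chebyshev's inequality, $u\ge H_i$ on at least the fraction $1-8^{1-p}$ of $B_{r_i}$. Since $u\ge0$ in $B_R$, it follows that $H_i\le C(u)_{B_r}$ for $r_i\le r\le r_{i-1}$. Letting $r\to0$ finishes the proof. ∎
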